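\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rems}{Remarks}[section]

\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\id}{{\rm id}}
\newcommand{\ch}{{\rm ch}\,}
\newcommand{\gldim}{{\rm gl.dim}\,}
\newcommand{\Wedge}{{\textstyle\bigwedge}}

\begin{document}

\title[The global dimension of the symplectic Schur algebra]{The global dimension of the symplectic Schur algebra and the Brauer algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the global dimension of the symplectic Schur algebra $S_0(2m,r)$, $m\ge r$, in every characteristic $p>0$, and that of the orthogonal Schur algebra $S_1(n,r)$, $n>2r$, in every odd characteristic. It is the sum of Totaro's value $2(r-\alpha_p(r))$ for the general linear group and an explicit term which depends only on the residues mod $p$ of $r$ and of the dimension of the natural module. We also obtain the global dimension of the Brauer algebra over any field. Finally, we answer a question of Donkin and Tange on the exactness of the inverse symplectic Schur functor. The answer changes at $r=2p$, however large $m$ is.
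\end{abstract}

\maketitle

\section*{Introduction}
The global dimension of a Schur algebra is the highest degree in which two modules of the given polynomial degree can have a nonzero $\Ext$-group. It is finite, by work of Akin and Buchsbaum \cite{AB} for the general linear group and of Donkin \cite{Don1} for all reductive groups. Totaro \cite{Tot} proved that the Schur algebra $S(n,r)$, $n\ge r$, has global dimension $2(r-\alpha_p(r))$ in characteristic $p$, where $\alpha_p(r)$ is the sum of the digits of $r$ in base $p$. Parker \cite{Par} dealt with the regular weights of an arbitrary reductive group; these exist only when $p$ is at least the Coxeter number.

Here we solve Totaro's problem for the symplectic and orthogonal groups, in the range in which Donkin and Tange \cite{DT} related their Schur algebras to the Brauer algebra $B_r(\delta)$. Let $r_0$ be the last digit of $r$ in base $p$. We prove that
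\begin{align*}
\gldim S_0(n,r)&=2\big(r-\alpha_p(r)\big)+2\kappa(-n,r_0)&&(n=2m\ge2r),\\
\gldim S_1(n,r)&=2\big(r-\alpha_p(r)\big)+2\kappa(n,r_0)&&(n>2r,\ p\ne2),
\end{align*}
where $\kappa$ is the elementary function defined in \eqref{eq.kappa}. Whenever $B_r(\delta)$ has finite global dimension, that dimension is $2\kappa(\delta,r)$. So the last digit of $r$ contributes through the Brauer algebra, and the other digits contribute as they do for $\GL_n$. In particular, the answer depends on $n$ only mod $p$. This is not true of the decomposition numbers, as one sees already for the fundamental weights \cite{PS}.

Section~\ref{s.prelim} contains the notation and reduces the problem to finding the largest Weyl filtration dimension of a module for the Schur algebra.

In Section~\ref{s.upper} we embed the irreducible modules in the coordinate ring of the variety of isotropic tuples of vectors, and obtain an upper bound from the Koszul complex of this variety. In characteristic $0$ that complex was studied by Sam, Snowden and Weyman \cite{SSW}. The device of splitting symmetric powers along the digits of the degree is Totaro's.

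In Section~\ref{s.lower} we show that the bound is attained. The point is that tensoring with Frobenius twists of the natural module causes no cancellation in the top degree. This is proved by restricting extension classes to a Levi subgroup of type $A$ and then recovering invariance under the whole group from the action of the Lie algebra. The outcome, Theorem~\ref{thm.reduction}, reduces everything to degrees less than $p$.

These degrees are treated in Section~\ref{s.small}, by means of the linkage principle, Littlewood's restriction rule and the form of the Jantzen sum formula given in \cite{DT}. The main results are Theorems~\ref{thm.schur} and \ref{thm.brauer}. In characteristic $0$ the $\Ext$-groups from cell modules to irreducible modules of the Brauer algebra are known from the work of Cox and De Visscher \cite{CdV}; we do not use this.

In Section~\ref{s.functor} we turn to the inverse symplectic Schur functor $g_0$. In \cite[Rem.~2.2.3]{DT} the problem is raised of finding conditions on $m$, $r$ and the field under which $L^1g_0$ vanishes on the twisted Specht modules. For the symmetric group the corresponding statement holds in all degrees as soon as $p\ge5$; see \cite{KN} and \cite{HN}. Theorem~\ref{thm.functor} shows that the symplectic statement is false for all $r\ge2p$, and gives the exact vanishing range for $r<2p$.

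Two cases are not settled here. We do not determine the global dimension for $m<r$, and in Section~\ref{s.functor} we leave aside the case that $r<2p$ is even and $p$ divides $n$.

Our references for quasihereditary algebras and for representations of reductive groups are \cite[Appendix]{Don3} and \cite[Part~II]{Jan}. All modules are finite dimensional unless they are visibly graded rings.

\section{Preliminaries}\label{s.prelim}
\subsection{The Schur algebras and the Brauer algebra}\label{ss.notation}
Let $k$ be an algebraically closed field of characteristic $p>0$ and let $r\ge1$. We treat the following two cases together.
\begin{enumerate}[(a)]
\item $G=\Sp_n$, $n=2m$, $m\ge r$ and $\delta=-n\in k$.
\item $G=\SO_n$, $p\ne2$, $n>2r$, $m=\lfloor n/2\rfloor$ and $\delta=n\in k$.
\end{enumerate}
Let $E$ be the natural module, and let $L(\lambda)$, $\Delta(\lambda)$, $\nabla(\lambda)$ and $T(\lambda)$ be the irreducible, Weyl, induced and indecomposable tilting modules for $G$ of highest weight $\lambda$. For $t\le r$ let $\pi_t$ be the set of partitions of $t,t-2,t-4,\ldots$ and let $\mc C_t$ be the category of $G$-modules all of whose composition factors have highest weight in $\pi_t$.

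We write $S(r)$ for the Schur algebra $S_0(n,r)$ in case (a) and $S_1(n,r)$ in case (b). It is a generalized Schur algebra or a direct factor of one; see \cite[Sect.~1.1 and 4]{DT}. So it is quasihereditary, its module category is $\mc C_r$, and its $\Ext$-groups are those of $G$. The modules $L(\lambda)$, $\lambda\in\pi_r$, are self-dual. A $\GL_n$-module with a good filtration has a good filtration over $G$; see \cite[App.~A]{Don2} and \cite[Prop.~3.3]{Brun}. Hence tensor products of exterior powers of $E$ are tilting modules, and $S^\mu E=S^{\mu_1}E\otimes S^{\mu_2}E\otimes\cdots$ has a good filtration.

Let $\widehat B_r(\delta)$ be the algebra whose basis consists of the Brauer diagrams with $t_1$ upper and $t_2$ lower vertices, $t_1,t_2\in\{r,r-2,\ldots\}$. The product is concatenation, with a factor $\delta$ for each closed loop, and is zero if the rows do not match. This makes sense over any commutative ring. If $\delta$ is invertible or $r$ is odd, then every diagram factors through $r$ strands, so $\widehat B_r(\delta)$ is Morita equivalent to $B_r(\delta)$. By the fundamental theorems of invariant theory \cite{DeCProc} we have
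\begin{equation}\label{eq.end}
\widehat B_r(\delta)\cong\End_G\big(E^{\otimes r}\oplus E^{\otimes(r-2)}\oplus\cdots\big),
\end{equation}
where the diagrams act with suitable signs in case (a); see \cite[Sect.~1.2 and 4]{DT} and \cite{LZ}. If $r<p$, then the exterior powers of degree $\le r$ are summands of tensor powers. In that case the module in \eqref{eq.end} is a full tilting module and $\widehat B_r(\delta)$ is a Ringel dual of $S(r)$.

We write $\alpha(t)$ for $\alpha_p(t)$ and $t_0$ for the last digit of $t$, and we put
$$\beta(t)=t-\alpha(t)=(p-1)\nu_p(t!).$$

\subsection{Weyl filtration dimension}
For a nonzero $G$-module $M$ let $w(M)$ be the largest $i$ such that $\Ext^i_G(M,N)\ne0$ for some module $N$ with a good filtration. This is the smallest length of a resolution of $M$ by modules with a Weyl filtration \cite{FP}. If $M$ has a good filtration, it is also the smallest length of a resolution by tilting modules. If $0\to M_l\to\cdots\to M_0\to M\to0$ is exact, then
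\begin{equation}\label{eq.res}
w(M)\le\max_i\big(i+w(M_i)\big).
\end{equation}
Since a tensor product of modules with a Weyl filtration has a Weyl filtration,
\begin{equation}\label{eq.tensor}
w(M\otimes M')\le w(M)+w(M').
\end{equation}
For $t\le r$ we put $D(t)=\max\{w(M)\,|\,M\in\mc C_t\}$.

We use the following theorem of Mazorchuk and Ovsienko \cite{MO}. If a quasihereditary algebra has a duality which fixes the irreducible modules, then its global dimension is twice the projective dimension of its characteristic tilting module. The latter number is the largest projective dimension of a standard module.

\begin{lem}\label{lem.basic}\
\begin{enumerate}[{\rm(i)}]
\item Let $\mc M$ be a family of modules in $\mc C_t$ such that every irreducible module in $\mc C_t$ embeds in a member of $\mc M$. Then $D(t)=\max_{M\in\mc M}w(M)$.
\item $\gldim S(r)=2D(r)$. If $r<p$, then also $\gldim\widehat B_r(\delta)=2D(r)$.
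\item $w(S^aE)\le\beta(a)$ for all $a\ge0$.
\end{enumerate}
\end{lem}
\begin{proof}
(i). Put $i=D(t)$. There are an irreducible $L\in\mc C_t$ and a module $N$ with a good filtration such that $\Ext^i_G(L,N)\ne0$. If $L\subseteq M\in\mc C_t$, then $\Ext^{i+1}_G(M/L,N)=0$, so $\Ext^i_G(M,N)\ne0$.

(ii). The number $D(r)$ is the largest injective dimension of a costandard $S(r)$-module. By duality it is the largest projective dimension of a standard module. The standard modules of the Ringel dual are the $\Hom_G(T,\nabla(\lambda))$, $T$ a full tilting module, and their projective resolutions correspond to the tilting resolutions of the $\nabla(\lambda)$. By (i) their largest projective dimension is $D(r)$ as well. Both algebras have a duality as required; for $\widehat B_r(\delta)$ it comes from reflecting diagrams.

(iii). For $a\ge1$ the Koszul complex resolves $S^aE$ by the modules $\Wedge^iE\otimes S^{a-i}E$ in degree $i-1$, $1\le i\le a$. By \eqref{eq.res} and induction, $w(S^aE)\le a-1$. Write $a$ as a sum of $\alpha(a)$ powers $\mu_j$ of $p$. The multinomial coefficient $a!/\prod\mu_j!$ is prime to $p$, so $S^aE$ is a summand of $S^\mu E$. Now apply \eqref{eq.tensor}.
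\end{proof}

\section{Isotropic tuples and an upper bound}\label{s.upper}
Let $q\in E\otimes E$ be the invariant which corresponds to the bilinear form and let $l\le r$. The symmetric algebra $S(E^{\oplus l})=\bigoplus_{\mu\in\mb N^l}S^\mu E$ contains the images $q_{ab}$ of $q$ under multiplication of the $a^{\rm th}$ and $b^{\rm th}$ copies of $E$. We take $a<b$ in the symplectic case and $a\le b$ in the orthogonal case. Let $R=\bigoplus_\mu R_\mu$ be the quotient by the ideal which they generate.

The zero set of the $q_{ab}$ consists of the $l$-tuples which span a totally isotropic subspace. Those for which this subspace has dimension $j$ form a set of dimension $jl+j(n-j)-\binom j2$ in case (a) and $jl+j(n-j)-\binom{j+1}2$ in case (b). Since $l\le m$, this is largest for $j=l$. So the codimension of the zero set equals the number of equations, and the $q_{ab}$ form a regular sequence in any order.

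Put $E^{[t]}=R_{(1^t)}$. The component of degree $(1^t)$ of the Koszul complex is a resolution
\begin{equation}\label{eq.koszul}
0\to K_{\lfloor t/2\rfloor}\to\cdots\to K_1\to K_0\to E^{[t]}\to0,
\end{equation}
where $K_i$ is a direct sum of copies of $E^{\otimes(t-2i)}$. Thus $w(E^{[t]})\le t/2$.

\begin{lem}\label{lem.embed}
Let $\lambda$ be a partition of $t\le r$. Then $L(\lambda)$ embeds in $R_\mu$ for some partition $\mu$ of $t$ whose parts are powers of $p$.
\end{lem}
\begin{proof}
Let $O$ be the largest submodule of $S^\lambda E$ which lies in $\mc C_{t-2}$. Then $O$ has a good filtration, and $S^\lambda E/O$ has a filtration by the $\nabla(\gamma)$, $|\gamma|=t$, whose multiplicities are the Kostka numbers $K_{\gamma\lambda}$; see \cite[Prop.~A2.2(v), Lem.~A3.1]{Don3} and \cite[Rem.~2.1.2]{DT}. Since $\lambda$ is the smallest weight which occurs, $\nabla(\lambda)$ is a submodule of $S^\lambda E/O$.

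The kernel of $S^\lambda E\to R_\lambda$ is contained in $O$. In characteristic $0$ it equals $O$, since every homomorphism $E^{\otimes t'}\to E^{\otimes t}$, $t'<t$, is a combination of diagrams which insert a copy of $q$. The dimension of $S^\lambda E/O$ does not depend on the characteristic and neither, by the Koszul complex, does that of $R_\lambda$. So $R_\lambda=S^\lambda E/O$, and this contains $L(\lambda)$.

Now obtain $\mu$ by splitting each $\lambda_i$ into $\alpha(\lambda_i)$ powers of $p$. The composite of comultiplication $S^\lambda E\to S^\mu E$ and multiplication $S^\mu E\to S^\lambda E$ is a nonzero scalar. Both maps come from linear substitutions in the copies of $E$, so they respect the ideals generated by the $q_{ab}$. Hence $R_\lambda$ is a summand of $R_\mu$.
\end{proof}

By Lemmas~\ref{lem.basic}(i) and \ref{lem.embed} we have
\begin{equation}\label{eq.smallD}
D(t)=\max\{w(E^{[t]}),w(E^{[t-2]}),\ldots\}\le t/2\qquad\text{if }t<p,\ t\le r.
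\end{equation}

\begin{prop}\label{prop.upper}
We have $D(r)\le\beta(r)+D(r_0)$.
\end{prop}
\begin{proof}
Let $t\le r$ with $r-t$ even. We first note that $\beta(t)+D(t_0)\le\beta(r)+D(r_0)$. Indeed, if $t-t_0=r-r_0$, then $\mc C_{t_0}\subseteq\mc C_{r_0}$, and otherwise $\beta(r)-\beta(t)\ge p-1\ge D(t_0)$. So, by Lemmas~\ref{lem.basic}(i) and \ref{lem.embed}, it suffices to prove that $w(R_\mu)\le\beta(t)+D(t_0)$ when
$$\mu=(\nu_1,\ldots,\nu_c,1^a)$$
is a partition of $t$ and each $\nu_j>1$ is a power of $p$. Write $a=t_0+pv$. Then $\alpha(t-t_0)\le c+v$, and therefore
\begin{equation}\label{eq.digits}
|\nu|-c\le\beta(t)-(p-1)v.
\end{equation}

We first divide the symmetric algebra by those generators $q_{xy}$ for which both indices are among the last $a$, and then take the Koszul complex of the remaining generators. This gives a resolution of $R_\mu$. Its term of degree $i$ is a direct sum of modules
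$$M=E^{[a-u]}\otimes S^{\nu_1-b_1}E\otimes\cdots\otimes S^{\nu_c-b_c}E,\qquad u+\sum_jb_j=2i,$$
where some $b_j$ is nonzero if $i>0$. By \eqref{eq.res} we have to bound $i+w(M)$.

Let $v'$ be the number of $j$ with $b_j\ne0$. If $v=v'=0$, then $i=0$ and $w(M)\le D(t_0)+|\nu|-c\le D(t_0)+\beta(t)$, as required. Assume now that $v+v'\ge1$. By \eqref{eq.tensor} and Lemma~\ref{lem.basic}(iii),
$$i+w(M)\le i+\frac{a-u}2+\sum_j\beta(\nu_j-b_j)=\frac a2+|\nu|-\sum_j\Big(\frac{b_j}2+\alpha(\nu_j-b_j)\Big).$$
The $j^{\rm th}$ term of the last sum is $1$ if $b_j=0$. Otherwise it is at least $p/2$: this is clear if $b_j\ge p$, and if $0<b_j<p$, then the last digit of $\nu_j-b_j$ is $p-b_j$. Using \eqref{eq.digits} we obtain
$$i+w(M)\le\beta(t)+\frac{t_0}2-(v+v')\Big(\frac p2-1\Big)\le\beta(t)+\frac12.$$
Since the left hand side is an integer, it is at most $\beta(t)$.
\end{proof}

\section{Frobenius twists and a lower bound}\label{s.lower}
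In this section $r\ge p$. Put $e=r-r_0$ and write $e$ as a sum of $\alpha(e)$ powers $p^{s_j}$, where $s_j\ge1$. We use the strict polynomial functors of \cite{FS}. Let $I$ be the identity functor and $I^{(s)}$ its $s^{\rm th}$ Frobenius twist, and put
$$X=\bigotimes_jI^{(s_j)},\qquad Y=\bigotimes_j\Wedge^{p^{s_j}},\qquad\beta=\beta(r)=\sum_j(p^{s_j}-1).$$
Write $E=V\oplus V^*\oplus k^{n-2m}$, where $V$ is totally isotropic of dimension $m$, and let $L=\GL(V)$ be the corresponding Levi subgroup of $G$. In degrees at most $m$, evaluation at $V$ identifies the $\Ext$-groups of strict polynomial functors with those of $L$ \cite[Cor.~3.13]{FS}.

By \cite[Sect.~4]{FS}, $\Ext^{p^s-1}(I^{(s)},\Wedge^{p^s})$ is one-dimensional. Let $\xi\in\Ext^\beta(X,Y)$ be the tensor product of generators of these groups for the $s_j$. We denote its values at $E$ and $V$ by $\xi_E$ and $\xi_V$. Then $\xi_V\ne0$, since its restriction to the subgroup $\prod_j\GL_{p^{s_j}}$ has the external product of the generators as a component.

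\begin{lem}\label{lem.levi}
Let $C$ be an $L$-module which is a summand of a direct sum of copies of $E^{\otimes c}$, $c\le2r_0$. Then both natural maps
$$\Ext_L^i(X(V),Y(V))\otimes C^L\to\Ext^i_L(X(V),Y(V)\otimes C)\to\Ext^i_L(X(V),Y(E)\otimes C)$$
are isomorphisms.
\end{lem}
\begin{proof}
We use the sum-diagonal adjunction of \cite{FS}; compare the results on cup products in \cite{Tou}. For a strict polynomial functor $F$ let $\partial^aF$ be the part of $F(-\oplus k^a)$ of weight $(1^a)$ for the diagonal torus of $\GL_a$. The functor $\partial^a$ is exact and left adjoint to $-\otimes I^{\otimes a}$. All weights of $X$ are divisible by $p$, so $\partial^a(X\otimes F)=X\otimes\partial^aF$. Hence
\begin{equation}\label{eq.adj}
\Ext^i(X\otimes F,Y'\otimes I^{\otimes a})\cong\Ext^i(X\otimes\partial^aF,Y')
\end{equation}
for all $Y'$. This is zero if $\deg F<a$.

We may assume that $C=E^{\otimes c}$. The $L$-module $Y(E)\otimes C$ is a direct sum of modules
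$$Y'(V)\otimes A(V)^*\otimes V^{\otimes a}\otimes(V^*)^{\otimes a'},$$
where $Y'$ and $A$ are tensor products of exterior powers, $\deg Y'+\deg A\le e$ and $a+a'\le c$. The summands with $\deg Y'=e$ make up $Y(V)\otimes C$. The centre of $L$ shows that a summand can only contribute if
$$a-a'=\deg A+(e-\deg Y').$$
In that case $a-a'\ge2\deg A$, so $F=A\otimes I^{\otimes a'}$ has degree at most $(a+a')/2\le r_0$. Thus $X\otimes F$ has degree at most $r\le m$, and the contribution is given by \eqref{eq.adj}. If $\deg Y'<e$, then $\deg F<a$ and it vanishes. If $\deg Y'=e$, then $F=I^{\otimes a}$ and \eqref{eq.adj} identifies it, by the tensor product map, with $\Ext^i(X,Y)\otimes\End(I^{\otimes a})$.
\end{proof}

Let $B$ be a $G$-module which is a summand of a direct sum of copies of $E^{\otimes c}$, $c\le2r_0$. Restricting to $L$, composing with the inclusion $X(V)\to X(E)$ and applying Lemma~\ref{lem.levi}, we obtain a map
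$$\rho_B:\Ext^\beta_G(X(E),Y(E)\otimes B)\to\Ext^\beta_L(X(V),Y(V))\otimes B^L.$$
It is natural in $B$, and $\rho_B(\xi_E\otimes b)=\xi_V\otimes b$ for $b\in B^G$.

\begin{lem}\label{lem.invariant}
Assume that $p$ is odd and that $c$ is even and $\le2r_0-2$. Then the image of $\rho_B$ lies in $\Ext^\beta_L(X(V),Y(V))\otimes B^G$.
\end{lem}
\begin{proof}
Write $\mf g=\mf l\oplus\mf m$, where $\mf g$ and $\mf l$ are the Lie algebras of $G$ and $L$, and $\mf m$ is the sum of the remaining root spaces. The action of $\mf g$ on a $G$-module $N$ gives a $G$-homomorphism $a_N:N\to N\otimes\mf g^*$, which is natural in $N$. It is zero for $N=X(E)$, since this is a Frobenius twist. Now let $N=Y(E)\otimes B$ and $\eta\in\Ext^\beta_G(X(E),N)$. By naturality
$$a_N\circ\eta=(\eta\otimes\id)\circ a_{X(E)}=0.$$

Write $\rho_B(\eta)=\sum_j\xi_j\otimes b_j$ with the $\xi_j$ linearly independent. We restrict the above equation to $L$ and to $X(V)$, and project to $Y(V)\otimes B\otimes\mf m^*$. The subspace $Y(V)$ is a weight space of $Y(E)$ for the centre of $L$, and $\mf m$ maps it into the other weight spaces. So the action of $\mf m$ on $Y(E)$ does not contribute, and we get
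$$\sum_j\xi_j\otimes a_B(b_j)|_{\mf m}=0\quad\text{in}\quad\Ext^\beta_L\big(X(V),Y(V)\otimes B\otimes\mf m^*\big).$$
Since $p$ is odd, $\mf g^*$ is a summand of $E^{\otimes2}$. So Lemma~\ref{lem.levi} applies to $C=B\otimes\mf m^*$, and it shows that $\mf m$ kills each $b_j$. As $b_j\in B^L$, we have $b_j\in B^{\mf g}$.

Let $L(\lambda)$ be a composition factor of the $G$-module $B^{\mf g}$. The Lie algebra of the torus kills its highest weight vector, so all parts of $\lambda$ are divisible by $p$. On the other hand $|\lambda|$ is even and at most $c<2p$. Hence $\lambda=\emptyset$. Since $\Ext^1_G(k,k)=0$, we conclude that $B^{\mf g}=B^G$.
\end{proof}

The next theorem is trivially true for $r<p$.

\begin{thm}\label{thm.reduction}
We have $D(r)=\beta(r)+D(r_0)$.
\end{thm}
\begin{proof}
Put $h=D(r_0)$. By Proposition~\ref{prop.upper} it suffices to find a module in $\mc C_r$ of Weyl filtration dimension at least $\beta+h$. The module $X(E)$ is a submodule of a tensor product of symmetric powers of total degree $e$. So it lies in $\mc C_e$, and $w(X(E))\le\beta$ by Proposition~\ref{prop.upper} for the degree $e$.

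Taking $B=\End_k(E^{\otimes r_0})$ we have $\rho_B(\xi_E\otimes\id)\ne0$. So $w(X(E)\otimes E^{\otimes r_0})\ge\beta$. This settles the case $h=0$.

Assume that $h\ge1$. Then $r_0\ge2$, so $p$ is odd. By \eqref{eq.smallD} there is a module $M=E^{[t]}\in\mc C_{r_0}$ with $w(M)=h$. Break \eqref{eq.koszul} up into short exact sequences
$$0\to Z_{j+1}\to K_j\to Z_j\to0,\qquad Z_0=M.$$
By descending induction all $Z_j$ have a good filtration, and $w(Z_j)=h-j$ for $j\le h$. So $Z_h$ is a tilting module and a summand of $K_h$, but the inclusion $\iota:Z_h\to K_{h-1}$ does not split.

Suppose that $w(X(E)\otimes M)<\beta+h$ and put $N=Y(E)\otimes Z_h$. Since $w(X(E)\otimes K_j)\le\beta$, dimension shifting gives
$$\Ext_G^{\beta+1}(X(E)\otimes Z_{h-1},N)\cong\Ext_G^{\beta+h}(X(E)\otimes M,N)=0.$$
So $\iota$ induces a surjection from $\Ext^\beta_G(X(E)\otimes K_{h-1},N)$ to $\Ext^\beta_G(X(E)\otimes Z_h,N)$. With $B=\Hom_k(K_{h-1},Z_h)$ and $B'=\End_k(Z_h)$ this is the map
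$$\Ext^\beta_G(X(E),Y(E)\otimes B)\to\Ext^\beta_G(X(E),Y(E)\otimes B')$$
induced by $b\mapsto b\circ\iota$. Let $\eta$ be a preimage of $\xi_E\otimes\id$. Lemma~\ref{lem.invariant} applies to $B$ with $c=2t-4h+2$. So $\rho_B(\eta)=\sum_j\xi_j\otimes b_j$ with $b_j\in B^G$, where we take the $\xi_j$ to be a basis with $\xi_1=\xi_V$. By naturality
$$\sum_j\xi_j\otimes(b_j\circ\iota)=\xi_V\otimes\id.$$
Thus $b_1$ is a $G$-homomorphism with $b_1\circ\iota=\id$, a contradiction.
\end{proof}

\section{Degrees less than $p$ and the global dimension}\label{s.small}
For an integer $z$ put $\tau(z)=|z|+2$ if $z$ is negative and odd, and $\tau(z)=|z|$ otherwise. Let $F$ be a field of characteristic $0$ or $>r$, where now $r\ge0$, and let $\delta\in F$. Let $d$ be the minimum of $\tau(z)$ over the integers $z$ with image $\delta$ in $F$, and $d=\infty$ if there are none. We make one exception: if $\delta=0$ and $r$ is odd, then we put $d=5$. Define
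\begin{equation}\label{eq.kappa}
\kappa(\delta,r)=
\begin{cases}
\lfloor(r-d)/2\rfloor&\text{if }r\ge d+2,\\
1&\text{if $r<d+2$ and $\delta=-2a$ for some $a\in\{1,\ldots,r-2\}$},\\
0&\text{otherwise.}
\end{cases}
\end{equation}
We will show that $D(r)=\kappa(\delta,r)$ for $r<p$. This is clear for $r\le1$, so we may assume that $p$ is odd. By Lemma~\ref{lem.basic}(ii), $D(r)$ depends only on $\widehat B_r(\delta)$. So in the next two subsections we assume that $2\le r<p$ and $G=\Sp_n$.

\subsection{The upper bound}
Write $\lambda\to\mu$ if $\mu\ne\lambda$ and $\nabla(\mu)$ occurs in a good filtration of $T(\lambda)$. The kernel of $T(\lambda)\to\nabla(\lambda)$ is filtered by these $\nabla(\mu)$. So, by \eqref{eq.res} and Lemma~\ref{lem.basic}(i), $D(r)$ is at most the largest length of a path of arrows in $\pi_r$. The {\it content} of the box in row $i$ and column $j$ is $j-i$. We call $c+c'+1$ the {\it value} of a pair of boxes with contents $c$ and $c'$.

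\begin{lem}\label{lem.pairs}
Assume that $\lambda\to\mu$. Then $\mu\subset\lambda$, and the boxes of $\lambda/\mu$ can be divided into pairs whose values have image $\delta$ in $k$. For such a pairing the following holds.
\begin{enumerate}[{\rm(i)}]
\item If all values are $\ge z$, then $\lambda_1+\lambda_2\ge z+2$.
\item If a pair of value $z$ is not contained in the first column, then $|\lambda|\ge4-z$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $|\lambda|<p$, the induced $\GL_n$-module of highest weight $\lambda$ is a tilting module, and $T(\lambda)$ is a summand of its restriction. By Littlewood's rule \cite{Lit}, the Littlewood--Richardson coefficient $c^\lambda_{\mu\eta}$ is nonzero for some $\eta$ with columns of even length. So $\mu\subset\lambda$. Moreover, at most $\eta_1\le|\eta|/2$ boxes of $\lambda/\mu$ lie in the first row. These have content $\le\lambda_1-1$ and the others have content $\le\lambda_2-2$. Summing the contents gives (i). In (ii), one content is $\ge2-\lambda_2'$ and the other is $\ge1-\lambda'_1$, which gives the assertion.

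It remains to find the pairing. Let $N_y$ be the number of boxes of $\lambda/\mu$ whose content $c$ satisfies $c+m=y$ in $\mb F_p$. Adding such a box changes the residue of an entry of $\mu+\rho$ from $y$ to $y+1$, where $\rho=(m,\ldots,1)$. By the linkage principle \cite[II.6.17]{Jan}, the entries of $\lambda+\rho$ and $\mu+\rho$ have the same residues up to order and sign. So $N_{y-1}-N_y+N_{-y-1}-N_{-y}=0$ for all $y$, that is, $N_y-N_{-y-1}$ is independent of $y$. This difference changes sign under $y\mapsto-y-1$, so it is zero. As the total number of boxes is even, we can pair them so that $y+y'=-1$, which means that $c+c'+1=-2m=\delta$ in $k$.
\end{proof}

\begin{lem}\label{lem.paths}
Assume that $\delta\ne0$.
\begin{enumerate}[{\rm(i)}]
\item If $\mu\to\nu$ and $|\mu|\le d+1$, then $\delta=-2a$ for an integer $a$ with $0<2a<p$ and $\mu'_1\ge a+2$.
\item There is no path $\lambda\to\mu\to\nu$ in $\pi_r$ with $|\lambda|\le d+3$.
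\end{enumerate}
\end{lem}
\begin{proof}
(i). The residue $\delta$ has a representative in $[-(p-3)/2,(p+1)/2]$, so $d\le(p+1)/2$. The largest and the smallest content of $\mu$ differ by at most $|\mu|-1$, and each occurs once. So two values differ by at most $2|\mu|-4\le2d-2<p$, and all pairs in $\mu/\nu$ have the same value $z\ne0$. If $z>0$, then $|\mu|\ge z+2\ge d+2$ by Lemma~\ref{lem.pairs}(i). Hence $z<0$. Now $4-z\ge\tau(z)+2>|\mu|$, so $\mu/\nu$ lies in the first column by Lemma~\ref{lem.pairs}(ii). Its contents are an even number of consecutive integers with mean $(z-1)/2$. Therefore $z=-2a$ is even and $\mu_1'\ge a+2$. Finally $a\le d-1$, so $2a<p$.

(ii). Assume that there is such a path. Then (i) applies to $\mu$, and we have $d\le2a$ and $d\le p-2a$. Suppose that a pair in $\lambda/\mu$ has negative value $z$. Then $z\le-2a$, so $|\lambda|\le2a+3<4-z$, and the pair lies in the first column. It lies below row $a+2$, so $z<-2a$ and hence $z\le-2a-p$. But
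$$z\ge4-2|\lambda|\ge4-(2a+3)-(p-1)=2-2a-p,$$
a contradiction. So all values are at least $p-2a$. By Lemma~\ref{lem.pairs}(i),
$$p-2a+3\ge|\lambda|\ge\lambda_1+\lambda_2+(\lambda'_1-2)\ge p-a+2.$$
This forces $a=1$ and $|\lambda|>p$, contrary to $r<p$.
\end{proof}

\begin{prop}\label{prop.smallupper}
We have $D(r)\le\kappa(\delta,r)$.
\end{prop}
\begin{proof}
Assume that $\delta\ne0$. Each arrow lowers the size by at least $2$. So, by Lemma~\ref{lem.paths}(ii), a path of length $i\ge2$ starts in size at least $d+4+2(i-2)=d+2i$. This gives the result if $r\ge d+2$, and Lemma~\ref{lem.paths}(i) gives it if $r<d+2$.

If $\delta=0$ and $r$ is even, the result is contained in \eqref{eq.smallD}. The algebra $B_t(0)$ is semisimple for $t\in\{1,3,5\}$, $t<p$; see \cite{Rui} and \cite{RuiSi}. So if $\delta=0$ and $r$ is odd, then no arrow starts in size $\le5$, and a path of length $i\ge1$ starts in size at least $5+2i$.
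\end{proof}

\subsection{The lower bound}
Following \cite[Sect.~5]{DT}, we compute in an auxiliary large characteristic and then change the field.

\begin{lem}\label{lem.redmodp}
Let $\Lambda$ be a ring which is free of finite rank over $\mb Z$. Then $\gldim\Lambda_{\mb Q}\le\gldim\Lambda_{\mb F_\ell}$ for all primes $\ell$. If the left hand side is finite, then equality holds for almost all $\ell$. Neither side changes under extension of the field.
\end{lem}
\begin{proof}
For an algebra defined over a perfect field, the global dimension is the projective dimension of the algebra as a bimodule, and this is unchanged by field extension. Let $\Omega$ be the $i^{\rm th}$ syzygy in the bar resolution of $\Lambda$. It is a lattice whose formation commutes with base change, and $\gldim\Lambda_F\le i$ if and only if $\Omega_F$ is projective. If $\Omega$ is projective mod $\ell$, then it is so over $\mb Z_{(\ell)}$ and over $\mb Q$. If it is projective over $\mb Q$, then a splitting of a free cover involves only finitely many denominators.
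\end{proof}

Fix an integer $z$. To a partition $\lambda$ we attach the strictly decreasing infinite sequence $x_i=\lambda_i-i+1-z/2$. Call a number $y\ge0$ {\it single} or {\it double} if it is the absolute value of exactly one or two entries. Let $y_0<y_1<\cdots$ be the single numbers. A sequence of partitions $\lambda^0,\lambda^1,\ldots$ will be called a {\it strand} for $z$ if all $\lambda^j$ have the same single numbers and the same double numbers, and the entries for $\lambda^j$ whose absolute value is single are $y_j$ and the $-y_i$, $i\ne j$.

\begin{lem}\label{lem.strand}
Let $\lambda^0,\ldots,\lambda^j$ be a strand for $z$ and put $t=|\lambda^j|$. Then $\widehat B_t(z)$ has global dimension $\ge2j$ over every field.
\end{lem}
\begin{proof}
By Lemma~\ref{lem.redmodp} it suffices to prove this in all large characteristics $\ell$. Choose $u\in\{1,2\}$ such that $u\ell-z$ is even, and work with the group $\Sp_{u\ell-z}$. Let $\chi(\lambda)$ denote the Weyl character of a weight $\lambda$. For a partition $\lambda$ of size $\le t$, the sum formula \cite[Thm.~3.1]{DT} for the Jantzen filtration states that
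$$\sum_{i>0}\ch\Delta(\lambda)^i=\sum\chi(\lambda^{ab}).$$
Here the sum is over $a<b\le t$ with $x_a+x_b>0$, and the weight $\lambda^{ab}$ is obtained by replacing $(x_a,x_b)$ by $(-x_b,-x_a)$.

Take $\lambda=\lambda^s$, $s\le j$. If $|x_a|$ or $|x_b|$ is double, then the new sequence has a repeated entry and $\chi(\lambda^{ab})=0$. So $x_a=y_s$ and $x_b=-y_i$ for some $i<s$, and sorting the new sequence gives that of $\lambda^i$. Each double number between $y_i$ and $y_s$ causes two inversions, and each single number between them causes one. So the sum is
$$\chi(\lambda^{s-1})-\chi(\lambda^{s-2})+\cdots\pm\chi(\lambda^0).$$
Thus $\Delta(\lambda^0)$ is irreducible. By induction the sum equals $\ch L(\lambda^{s-1})$ for $s\ge1$, and there are exact sequences
$$0\to L(\lambda^{s-1})\to\Delta(\lambda^s)\to L(\lambda^s)\to0.$$
Dimension shifting gives $\Ext^j(L(\lambda^j),\nabla(\lambda^0))\ne0$. Now apply Lemma~\ref{lem.basic}(ii).
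\end{proof}

\begin{prop}\label{prop.smalllower}
We have $D(r)\ge\kappa(\delta,r)$.
\end{prop}
\begin{proof}
The following are strands, as one sees by writing down the sequences $x$. Here $a\ge1$, and a partition with first part $0$ is to be read as $\emptyset$.
$$
\begin{array}{c|c|c|c}
z&\lambda^j&y_0,y_1,\ldots&|\lambda^j|,\ j\ge1\\ \hline
z\ge0&(z+j,1^j)&z/2,\,z/2+1,\ldots&\tau(z)+2j\\
-2a&(j,1^{2a+j})&0,\,a+1,\,a+2,\ldots&\tau(z)+2j\\
1-2a&(j+1,1^{2a+j})&a+1/2,\,a+3/2,\ldots&\tau(z)+2j\\
0&(j+2,2,1^{j+1})&2,\,3,\ldots&5+2j
\end{array}
$$
Furthermore, $(1^a),(1^{a+2})$ is a strand for $z=-2a$, with $y_0=0$ and $y_1=1$. By Lemmas~\ref{lem.strand} and \ref{lem.basic}(ii) we get $D(d+2j)\ge j$ if $d+2j\le r$, and $D(a+2)\ge1$ if $\delta=-2a$ and $a+2\le r$.

If $\delta=0$, then $r-d$ is even and we are done. If $\delta\ne0$, then every module $M$ is a summand of $M\otimes E\otimes E$, so $w(M)\le w(M\otimes E)$ by \eqref{eq.tensor}. Hence $D(t)\le D(t+1)$ for $t<r$, and the result follows.
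\end{proof}

\subsection{The main results}
We now drop the assumption that $r<p$.

\begin{thm}\label{thm.schur}
Let $k$ have characteristic $p>0$ and let $r_0$ be the remainder of $r$ on division by $p$.
\begin{enumerate}[{\rm(i)}]
\item If $n=2m$ and $m\ge r$, then
$$\gldim S_0(n,r)=2\big(r-\alpha_p(r)\big)+2\kappa(-n,r_0).$$
\item If $p\ne2$ and $n>2r$, then
$$\gldim S_1(n,r)=2\big(r-\alpha_p(r)\big)+2\kappa(n,r_0).$$
\end{enumerate}
\end{thm}
\begin{proof}
Combine Lemma~\ref{lem.basic}(ii) and Theorem~\ref{thm.reduction} with Propositions~\ref{prop.smallupper} and \ref{prop.smalllower} for the degree $r_0$.
\end{proof}

\begin{thm}\label{thm.brauer}
Let $F$ be a field, $\delta\in F$ and $r\ge1$. If $0<{\rm char}\,F\le r$, or if $\delta=0$ and $r$ is even, then $B_r(\delta)$ has infinite global dimension. In all other cases $\gldim B_r(\delta)=2\kappa(\delta,r)$.
\end{thm}
\begin{proof}
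The first assertion is due to K\"onig and Xi \cite{KX}: in these cases $B_r(\delta)$ is not quasihereditary, and a cellular algebra of finite global dimension is quasihereditary. In the other cases $B_r(\delta)$ is Morita equivalent to $\widehat B_r(\delta)$. If $\delta$ is not the image of an integer, then it is semisimple \cite{Rui}. So let $\delta$ be the image of $z\in\mb Z$. In positive characteristic the result follows from Lemma~\ref{lem.basic}(ii) and Propositions~\ref{prop.smallupper} and \ref{prop.smalllower}. In characteristic $0$ it then follows from Lemma~\ref{lem.redmodp}, since $\kappa(z,r)$ has the same value for $\mb Q$ as for $\mb F_\ell$, $\ell$ large.
\end{proof}

\begin{rems}
1.\ For $p=2$ the algebras $S_0(2m,r)$ and $S(2m,r)$, $m\ge r$, have the same global dimension. For $p=3$ this is also true, unless $3$ divides both $m$ and $r+1$; in that case the global dimension of $S_0(2m,r)$ is larger by $2$. In general the difference is at most $r_0$.\\
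2.\ The vanishing of $\kappa(\delta,r)$ in Theorem~\ref{thm.brauer} agrees with the semisimplicity criterion of Rui and Si \cite{Rui}, \cite{RuiSi}.
\end{rems}

\section{The inverse symplectic Schur functor}\label{s.functor}
In this section $G=\Sp_n$, $n=2m\ge2r$, and $B_r=B_r(-n)=\End_G(E^{\otimes r})$. The symplectic Schur functor of \cite{DT} is $f_0=\Hom_G(E^{\otimes r},-)$. It has the left adjoint $g_0=E^{\otimes r}\otimes_{B_r}-$, whose left derived functors we denote by $L^ig_0$. The functor $f_0$ is exact on modules with a good filtration, and $f_0(\nabla(\lambda))$ is the twisted Specht module $\widetilde{\mc S}(\lambda)$ \cite[Thm.~2.1]{DT}. The canonical map $g_0f_0(M)\to M$ is an isomorphism if $M$ is a summand of $E^{\otimes r}$, and also if $M$ is an injective $S(r)$-module \cite[Rem.~2.2.2]{DT}.

If $r<p$, and $r$ is odd or $p\nmid n$, then $E^{\otimes r}$ is a full tilting module. So $f_0$ then preserves all $\Ext$-groups between modules with a good filtration. The counterexample in (ii) below rests on the vanishing of the $p^{\rm th}$ power of the invariant in the exterior algebra, which was used for another purpose in \cite[Rem.~2.1.3]{DT}.

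\begin{thm}\label{thm.functor}\
\begin{enumerate}[{\rm(i)}]
\item Assume that $p$ is odd, that $p\le r<2p$, and that $r$ is odd or $p\nmid n$. Let $M,N\in\mc C_r$ have a good filtration. Then $g_0f_0(M)\cong M$,
$$L^ig_0(f_0(M))=0\quad\text{for }0<i\le p-3,$$
and $f_0$ induces isomorphisms
$$\Ext^i_G(M,N)\cong\Ext^i_{B_r}(f_0(M),f_0(N))\quad\text{for }0\le i\le p-3.$$
For $i=p-2$ both statements fail for suitable $M$ and $N$.
\item Assume that $r\ge2p$. Then $\dim g_0(\widetilde{\mc S}(1^r))>\dim\nabla(1^r)$. The functor $f_0$ is not full on modules with a good filtration, and $L^1g_0(\widetilde{\mc S}(\lambda))\ne0$ for some $\lambda\in\pi_r$.
\end{enumerate}
\end{thm}
\begin{proof}
(i). The $E^{\otimes t}$, $t\in\{r,r-2,\ldots\}$, are summands of $E^{\otimes r}$. Every indecomposable tilting module in $\mc C_r$ is a summand of a tensor product of exterior powers, at most one of which has degree $\ge p$. So it is a summand of some $E^{\otimes t}$ or of some $Q=\Wedge^pE\otimes E^{\otimes(t-p)}$.

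Let $\Sym_p$ permute the first $p$ factors of $E^{\otimes t}$, let $P_\bullet$ be a projective resolution of the sign module $k_{\rm sg}$, and put $C_\bullet=E^{\otimes t}\otimes_{k\Sym_p}P_\bullet$. The space $f_0(E^{\otimes t})$ has a basis of diagrams, which $\Sym_p$ permutes up to sign. In a diagram fixed by a $p$-cycle the $p$ vertices which are moved would be matched among themselves. This is impossible, as $p$ is odd. So $f_0(E^{\otimes t})$ is a projective $k\Sym_p$-module. It follows that $f_0(C_\bullet)$ has homology only in degree $0$. The antisymmetrizer identifies this homology with the space of alternating elements of $f_0(E^{\otimes t})$, which is $f_0(Q)$. Thus $f_0(C_\bullet)$ is a projective resolution of the $B_r$-module $f_0(Q)$, and
$$L^ig_0(f_0(Q))\cong H_i(C_\bullet).$$
For $i=0$ this is $Q$. As a $\Sym_p$-module $E^{\otimes p}$ is the direct sum of $n$ trivial modules and a projective module. So for $i>0$ we get a nonzero number of copies of $H_i(\Sym_p,k_{\rm sg})$. This group is zero for $0<i<p-2$ and nonzero for $i=p-2$.

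A module $M$ with a good filtration has a finite tilting resolution whose syzygies have a good filtration. Applying $f_0$ and shifting dimensions, we obtain the assertions about $g_0f_0(M)$ and $L^ig_0(f_0(M))$. Since $\Ext^i_G(E^{\otimes r},N)=0$ for $i>0$, adjunction gives a spectral sequence
$$\Ext^a_G\big(L^bg_0(f_0(M)),N\big)\Rightarrow\Ext^{a+b}_{B_r}(f_0(M),f_0(N)).$$
This yields the isomorphisms. For $M=Q$ and $N=S(r)^*$ it shows that $\Ext^{p-2}_{B_r}(f_0(M),f_0(N))\ne0$, whereas $\Ext^{p-2}_G(M,N)=0$.

(ii). The module $\widetilde{\mc S}(1^r)$ is one-dimensional. The diagrams with a horizontal edge act on it as zero, and the place permutations of $E^{\otimes r}$ act by their sign. So $g_0(\widetilde{\mc S}(1^r))$ maps onto $\Wedge^rE/\omega\Wedge^{r-2}E$, where $\omega$ is the image of $q$ in $\Wedge^2E$. If $p=2$, then $\omega=0$. If $p$ is odd, then $\omega^p=0$, and the product of $\omega^{p-1}$ with $r-2p$ basis vectors of $V$ is nonzero, since $m\ge r$. In both cases multiplication by $\omega$ is not injective on $\Wedge^{r-2}E$. Hence
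$$\dim g_0(\widetilde{\mc S}(1^r))>\binom nr-\binom n{r-2}=\dim\nabla(1^r).$$
Put $M=\nabla(1^r)$ and $N=S(r)^*$. Then $\Hom_{B_r}(f_0(M),f_0(N))\cong g_0f_0(M)^*$ has larger dimension than $\Hom_G(M,N)\cong M^*$. So $f_0$ is not full.

Finally, suppose that $L^1g_0$ vanishes on all twisted Specht modules. Then $g_0f_0$ is exact on modules with a good filtration. Applying it to an injective resolution of $M$ we obtain $g_0f_0(M)\cong M$, a contradiction.
\end{proof}

\end{document}
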